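\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\fa}{\mathfrak a}
\newcommand{\kk}{\Bbbk}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title{Cohomological dimension and compact supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

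\begin{abstract}
Let $R$ be a polynomial ring in $n$ variables over any field. Varbaro proved that a homogeneous ideal $\fa$ with $\depth(R/\fa)\geq 3$ has cohomological dimension at most $n-3$. We give a short proof by induction on $n$, using cohomology with compact supports in affine space. It needs neither Ogus's characterization of cohomological dimension nor its later counterparts in terms of perverse sheaves and Hodge modules. It also avoids the Hartshorne--Lichtenbaum theorem and the second vanishing theorem, since the same induction proves the cases of depth $1$ and $2$.
\end{abstract}

\maketitle

\section{Introduction}

The problem of bounding the cohomological dimension $\cd(R,\fa)$ of an ideal goes back to Grothendieck \cite[p.~79]{Gr67}. Let $\fa$ be a homogeneous ideal of $R=\kk[x_1,\ldots,x_n]$, and consider the implication
\[
\depth(R/\fa)\geq t\quad\Longrightarrow\quad\cd(R,\fa)\leq n-t .
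\]
In positive characteristic Peskine and Szpiro \cite{PS} proved it for every $t$. In characteristic $0$, the case $t=1$ follows from the Hartshorne--Lichtenbaum theorem \cite{Ha68}, the case $t=2$ follows from the second vanishing theorem \cite[Corollary 2.11]{Og}, and the case $t=4$ is false. The case $t=3$ is a theorem of Varbaro \cite[Theorem 3.5]{Va}. Our purpose is to give a simpler proof of it.

We first describe the proofs known to us. Varbaro's rests on Ogus's characterization of cohomological dimension by the de Rham depth and the de Rham cohomology of a singular projective scheme \cite[Theorem 4.4]{Og}. To check Ogus's conditions, it uses the two vanishing theorems above, Hartshorne's connectedness theorem, the comparison theorem for singular schemes \cite{Ha75}, GAGA and the exponential sequence. Dao and Takagi \cite[Corollary 2.8]{DT} extended the result to regular local rings essentially of finite type over a field. They use the local version of Ogus's criterion, the second vanishing theorem, \cite{Ha75} and local Picard groups. Ogus's criteria can also be derived from the Riemann--Hilbert correspondence and perverse sheaves \cite{BBLSZ,RSW}. Finally, mixed Hodge modules give a different proof, due to Musta\c{t}\u{a} and Popa \cite{MP} for isolated singularities and to Burke \cite{Bu} in general.

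The proof given here stays in affine space and looks at a single module, $M=H^c_\fa(R)$ with $c=\cd(R,\fa)$. Let $\kk=\CC$, let $V\subseteq\CC^n$ be the zero set of $\fa$, and suppose that $c>n-t$. The top de Rham cohomology group of the smooth variety $\CC^n\setminus V$ gives (Proposition \ref{top})
\[
M/(\partial_1M+\cdots+\partial_nM)\cong\Hom(H_c^{n-c}(V,\ZZ),\CC).
\]
For $t\leq 3$ the right side is zero, by a projective resolution of $R/\fa$ and the exponential sequence (Proposition \ref{van}). On the other hand, moving a variable $x_j$ into the ground field replaces $(n,t)$ by $(n-1,t-1)$, so by induction $M$ is torsion over each $\CC[x_j]$. A computation in one variable then shows that the left side is not zero (Lemma \ref{weyl}). This contradiction proves the theorem (Theorem \ref{main}).

No vanishing theorem for local cohomology is quoted, and there is no local duality, formal geometry, stratification or Hodge theory. The one deep input is Grothendieck's algebraic de Rham theorem for smooth varieties. Each of the earlier proofs relies on a generalization of it.

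The individual steps have precedents. Applying the exponential sequence to this problem is the idea of \cite{Va}, where one also finds the reduction to modules supported at a point. Dao and Takagi use that sequence on a nonreduced space, together with the extension of units across a point. Proposition \ref{van} is an analogue of their argument at infinity, and its first step is classical \cite{Se,BaSt}. Lemma \ref{weyl} is a weak form of Kashiwara's equivalence. Together with Proposition \ref{top}, it is a top-degree variant of a theorem of Lyubeznik, Singh and Walther \cite[Theorem 3.1]{LSW}; the survey \cite{WZ} traces such arguments back to Ogus and Hartshorne. We prove all three statements directly. What we add is the use of compact supports and the induction it permits: one argument treats $t=1,2,3$, and so supplies its own hypothesis on the support of $M$.

\section{Frobenius and derivations}

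Throughout, $R=\kk[x_1,\ldots,x_n]$ and $\fa\subsetneq R$ is an ideal. The {\it cohomological dimension} $\cd(R,\fa)$ is the largest $i$ such that $H^i_\fa(N)\neq0$ for some $R$-module $N$. It is also the largest $i$ such that $H^i_\fa(R)\neq 0$, and it lies between $\height(\fa)$ and the number of generators of $\fa$.

The induction passes through ideals that are not homogeneous, so we use projective dimension in place of depth. For homogeneous $\fa$, the Auslander--Buchsbaum formula gives $\pd(R/\fa)=n-\depth(R/\fa)$. If $R\to S$ is a flat map of Noetherian rings, then
\begin{equation}\label{flat}
H^i_{\fa S}(S)\cong H^i_\fa(R)\otimes_RS\qquad\text{and}\qquad\pd_S(S/\fa S)\leq\pd_R(R/\fa).
\end{equation}
A faithfully flat map, such as an extension of the ground field, preserves both $\cd$ and $\pd$.

For completeness we recall the argument of Peskine and Szpiro.

\begin{lem}\label{frob}
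If $\kk$ has characteristic $p>0$, then $\cd(R,\fa)\leq\pd(R/\fa)$.
\end{lem}

\begin{proof}
For $q=p^e$, the ring $R$ is free over its subring of $q$th powers. So \eqref{flat} gives $\pd(R/\fa^{[q]})\leq\pd(R/\fa)$, where $\fa^{[q]}=(f^q:f\in\fa)$. These ideals are cofinal with the powers of $\fa$. Hence $H^i_\fa(R)=\varinjlim_q\Ext^i_R(R/\fa^{[q]},R)=0$ for $i>\pd(R/\fa)$.
\end{proof}

In characteristic $0$ we will use partial derivatives, through the following lemma.

\begin{lem}\label{weyl}
Let $\kk=\CC$. Let $M\neq0$ be an $R$-module with commuting $\CC$-linear operators $\partial_1,\ldots,\partial_n$ such that $\partial_j(fm)=\frac{\partial f}{\partial x_j}m+f\partial_jm$ for all $f\in R$ and $m\in M$. If $M$ is a torsion $\CC[x_j]$-module for every $j$, then $M\neq\partial_1M+\cdots+\partial_nM$.
\end{lem}

\begin{proof}
First let $n=1$. Since $M$ is torsion, there are $m\neq0$ and $a\in\CC$ with $(x-a)m=0$. Suppose that $m=\partial u$. Let $f$ be the monic generator of the annihilator of $u$, and let $d\geq1$ be its degree. Then
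\[
0=\partial(fu)=f'u+f(a)m .
\]
Multiplying by $x-a$ shows that $(x-a)f'$ kills $u$, so $(x-a)f'=d\cdot f$. Thus $f(a)=0$, and the displayed equation becomes $f'u=0$. This is impossible, as $f'$ is nonzero of degree less than $d$. So $m\notin\partial M$.

For $n>1$, the case just proved gives $M/\partial_nM\neq0$. Since $\partial_n$ commutes with $x_j$ and $\partial_j$ for $j<n$, this quotient satisfies the hypotheses in $n-1$ variables, and we conclude by induction.
\end{proof}

\section{Characteristic $0$}

In the next two propositions $\kk=\CC$. We write $V\subseteq\CC^n$ for the zero set of $\fa$ with the Euclidean topology, $\cH$ for the sheaf of holomorphic functions on $\CC^n$, and $H^i_c$ for sheaf cohomology with compact supports. Cohomology in negative degrees is zero. Besides Poincar\'e duality and the basic properties of sheaf cohomology (see \cite{Br}), we use three classical facts.
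\begin{enumerate}
\item[(a)] For a smooth complex algebraic variety $U$, the hypercohomology $\mathbb H^i(U,\Omega_U^\bullet)$ of the algebraic de Rham complex is isomorphic to the singular cohomology $H^i(U(\CC),\CC)$ \cite[Theorem $1'$]{Gr66}.
\item[(b)] $H^i(\CC^n,\cH)=0$ for $i>0$, and $H^i_c(\CC^n,\cH)=0$ for $i<n$. These are Dolbeault's lemma and its version with compact supports \cite[Th\'eor\`eme 3]{Se}.
\item[(c)] Each stalk $\cH_z$ is flat over $R$. Indeed, it is a Noetherian local ring with the same completion as the localization of $R$ at $z$.
\end{enumerate}

\begin{prop}\label{top}
Suppose that $c=\cd(R,\fa)\geq2$, and let $M=H^c_\fa(R)$. Then $M$ carries commuting operators $\partial_1,\ldots,\partial_n$ satisfying the Leibniz rule of Lemma \ref{weyl}, and
\[
M/(\partial_1M+\cdots+\partial_nM)\cong\Hom_\ZZ(H_c^{n-c}(V,\ZZ),\CC).
\]
\end{prop}

\begin{proof}
Let $U$ be the algebraic variety $\CC^n\setminus V$. We have $H^q(U,\cO_U)\cong H^{q+1}_\fa(R)$ for $q\geq1$. This module is $M$ for $q=c-1$ and is zero for $q\geq c$. The partial derivatives act on the sheaf $\cO_U$, hence on $M$.

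Each $\Omega^p_U$ is free, so the spectral sequence
\[
E_1^{p,q}=H^q(U,\Omega^p_U)\ \Longrightarrow\ \mathbb H^{p+q}(U,\Omega^\bullet_U)
\]
is concentrated in the rectangle $0\leq p\leq n$, $0\leq q\leq c-1$. At the corner $(n,c-1)$ it identifies $\mathbb H^{n+c-1}(U,\Omega_U^\bullet)$ with the cokernel of $d_1\colon E_1^{n-1,c-1}\to E_1^{n,c-1}$. This is the map $M^n\to M$ given by $(m_j)\mapsto\sum_j\pm\partial_jm_j$. By (a) and Poincar\'e duality on the oriented $2n$-manifold $\CC^n\setminus V$, we get
\[
M/\textstyle\sum_j\partial_jM\cong H^{n+c-1}(\CC^n\setminus V,\CC)\cong\Hom_\ZZ(H_c^{n-c+1}(\CC^n\setminus V,\ZZ),\CC).
\]
Finally, $H^i_c(\CC^n,\ZZ)=0$ for $i<2n$. So the long exact sequence of the closed subset $V\subseteq\CC^n$ gives $H_c^{n-c+1}(\CC^n\setminus V,\ZZ)\cong H_c^{n-c}(V,\ZZ)$.
\end{proof}

\begin{prop}\label{van}
Suppose that $\pd(R/\fa)\leq n-t$, where either $t\leq2$, or $t=3$ and $\fa$ is homogeneous. Then $H^i_c(V,\ZZ)=0$ for all $i<t$.
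\end{prop}

\begin{proof}
The sheaf of rings $\cA=\cH/\fa\cH$ is supported on $V$, and we regard it as a sheaf on $V$. Take a resolution of $R/\fa$ of length at most $n-t$ by finitely generated projective modules, and tensor it with $\cH$. By (c), we obtain a resolution of $\cA$ by direct summands of finite free $\cH$-modules. Splitting it into short exact sequences and applying (b) gives
\begin{equation}\label{coh}
H^1(V,\cA)=0\qquad\text{and}\qquad H^i_c(V,\cA)=0\quad\text{for } i<t .
\end{equation}

Although $\cA$ may have nilpotents, the map $\mathbf e(f)=\exp(2\pi\sqrt{-1}\,f)$ induces an exact sequence
\[
0\longrightarrow\ZZ\longrightarrow\cA\stackrel{\mathbf e}{\longrightarrow}\cA^*\longrightarrow1
\]
of sheaves on $V$. Indeed, $\mathbf e$ is well defined on $\cA$ because $g$ divides $\mathbf e(g)-1$ in $\cH_z$. It is surjective because a unit of $\cA_z$ lifts to a unit of $\cH_z$, which has a logarithm. If $\mathbf e(f)=1$ in $\cA_z$, then $f(z)$ is an integer $k$ and $\mathbf e(f)-1$ is a unit times $f-k$, so $f=k$.

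By \eqref{coh}, the map $H^{i-1}_c(V,\cA^*)\to H^i_c(V,\ZZ)$ is surjective for $i<t$. It is therefore enough to show that $H^0_c(V,\cA^*)$ is trivial when $t\geq2$, and that $H^1_c(V,\cA^*)$ is trivial when $t=3$.

Let $t\geq 2$. For a sheaf of abelian groups $\cF$ on $V$, put $\cF(\infty)=\varinjlim_K\cF(V\setminus K)$, where $K$ runs over the compact subsets of $V$. The direct limit of the long exact sequences for cohomology with supports in $K$ is
\begin{equation}\label{infty}
0\to H^0_c(V,\cF)\to\cF(V)\to\cF(\infty)\to H^1_c(V,\cF)\to H^1(V,\cF).
\end{equation}
For $\cF=\cA$, this and \eqref{coh} show that $\cA(V)\to\cA(\infty)$ is an isomorphism of rings. It therefore induces an isomorphism $\cA^*(V)\to\cA^*(\infty)$ of unit groups. Now \eqref{infty} for $\cF=\cA^*$ shows that $H^0_c(V,\cA^*)$ is trivial and that $H^1_c(V,\cA^*)$ injects into $H^1(V,\cA^*)$.

If $t=3$, then $V$ is a cone, hence contractible. In the exact sequence
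\[
H^1(V,\cA)\to H^1(V,\cA^*)\to H^2(V,\ZZ)
\]
the first term vanishes by \eqref{coh} and the last by contractibility. So $H^1(V,\cA^*)$ is trivial, and hence so is $H^1_c(V,\cA^*)$.
\end{proof}

We can now prove Varbaro's theorem, in a form suited to induction.

\begin{thm}\label{main}
Let $\kk$ be any field, $R=\kk[x_1,\ldots,x_n]$, and $\fa\subsetneq R$ an ideal with $\pd(R/\fa)\leq n-t$. Assume that either $t\leq 2$, or $t=3$ and $\fa$ is homogeneous. Then $\cd(R,\fa)\leq n-t$.

In particular, every homogeneous ideal with $\depth(R/\fa)\geq3$ satisfies $\cd(R,\fa)\leq n-3$, and equality holds when $R/\fa$ is Cohen--Macaulay of dimension $3$.
\end{thm}

\begin{proof}
By Lemma \ref{frob} we may assume that the characteristic is $0$. We use induction on $n$, for all such fields and all $t$ at once. If $\fa=0$, then $\cd(R,\fa)=0=\pd(R/\fa)$; this covers $n=0$. So let $\fa\neq0$, in which case $n-t\geq\pd(R/\fa)\geq1$. The ideal $\fa$ is defined over a finitely generated subfield of $\kk$, and that subfield embeds in $\CC$. Field extensions preserve $\cd$, $\pd$ and homogeneity, so we may assume $\kk=\CC$.

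Suppose that $c=\cd(R,\fa)>n-t$. Then $c\geq2$ and $M=H^c_\fa(R)\neq0$. For each $j$, the localization
\[
R_j=\CC(x_j)[x_i:i\neq j]
\]
of $R$ is a polynomial ring in $n-1$ variables over a field. By \eqref{flat},
\[
\pd(R_j/\fa R_j)\leq(n-1)-(t-1),
\]
and $t-1\leq2$. So either $\fa R_j=R_j$, or $\cd(R_j,\fa R_j)\leq n-t<c$ by induction. In both cases $M\otimes_RR_j=H^c_{\fa R_j}(R_j)=0$. In other words, $M$ is a torsion $\CC[x_j]$-module.

Lemma \ref{weyl} and Proposition \ref{top} now give $H_c^{n-c}(V,\ZZ)\neq0$. Since $n-c<t$, this contradicts Proposition \ref{van}.

The last assertions follow from the Auslander--Buchsbaum formula and the inequality $\cd(R,\fa)\geq\height(\fa)$.
\end{proof}

\begin{rem}
The proof shows what goes wrong for $t=4$. In that case \eqref{coh} gives $H^3_c(V,\ZZ)\cong H^2_c(V,\cA^*)$, and a line bundle near infinity which does not extend to $V$ gives a nonzero class in this group. For example, let $\fa$ be generated by the $2$-minors of a generic $2\times3$ matrix. Then $n=6$ and $\depth(R/\fa)=4$, but $\cd(R,\fa)=3$ by \cite{BrSc}. Here $V$ is the cone over $\PP^1\times\PP^2$, and $H^3_c(V,\ZZ)\cong H^2(V\setminus\{0\},\ZZ)\cong\ZZ$.
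\end{rem}

\begin{rem}
Homogeneity was used only to show that $H^1_c(V,\cA^*)$ has trivial image in $H^1(V,\cA^*)$. It can be dropped by using Cartan's Theorem A, which says that coherent analytic sheaves on $\CC^n$ are generated by their global sections.

Indeed, a class in that image is an invertible $\cA$-module $\cL$ having a generator $\ell$ outside a compact set. For global sections $s$ of $\cL$ and $\sigma$ of $\cL^{-1}$, let $f_s,g_\sigma\in\cA(V)$ correspond to $s/\ell$ and $\sigma\ell$ under the ring isomorphism $\cA(V)\cong\cA(\infty)$. Then $f_sg_\sigma=s\sigma$ on all of $V$. By Theorem A the sections $\sigma$ generate $\cL^{-1}$, so $f_s$ is a unit on the open set where $s$ generates $\cL$. These open sets cover $V$, again by Theorem A. The local generators $s/f_s$ satisfy $(s/f_s)\sigma=g_\sigma$ for every $\sigma$, so they agree on overlaps, and $\cL$ is trivial.

Thus the same proof gives
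\[
\cd(R,\fa)\leq\max\{\pd(R/\fa),\,n-3\}
\]
for every proper ideal of $\kk[x_1,\ldots,x_n]$. This bound also follows from \cite{DT}.
\end{rem}

\begin{thebibliography}{BBLSZ}

\bibitem[BaSt]{BaSt} C. B\u{a}nic\u{a}, O. St\u{a}n\u{a}\c{s}il\u{a}, {\it Algebraic methods in the global theory of complex spaces}, Wiley, 1976.

\bibitem[BBLSZ]{BBLSZ} B. Bhatt, M. Blickle, G. Lyubeznik, A. K. Singh, W. Zhang, {\it Applications of perverse sheaves in commutative algebra}, arXiv:2308.03155.

\bibitem[Br]{Br} G. E. Bredon, {\it Sheaf theory}, second edition, Graduate Texts in Mathematics 170, Springer, 1997.

\bibitem[BrSc]{BrSc} W. Bruns, R. Schw\"anzl, {\it The number of equations defining a determinantal variety}, Bull. London Math. Soc. 22 (1990), 439--445.

\bibitem[Bu]{Bu} A. Burke, {\it Local cohomological defect and a conjecture of Musta\c{t}\u{a}--Popa}, arXiv:2602.05197.

\bibitem[DT]{DT} H. Dao, S. Takagi, {\it On the relationship between depth and cohomological dimension}, Compos. Math. 152 (2016), 876--888.

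\bibitem[Gr66]{Gr66} A. Grothendieck, {\it On the de Rham cohomology of algebraic varieties}, Publ. Math. IH\'ES 29 (1966), 95--103.

\bibitem[Gr67]{Gr67} A. Grothendieck, {\it Local cohomology} (notes by R. Hartshorne), Lecture Notes in Mathematics 41, Springer, 1967.

\bibitem[Ha68]{Ha68} R. Hartshorne, {\it Cohomological dimension of algebraic varieties}, Ann. of Math. 88 (1968), 403--450.

\bibitem[Ha75]{Ha75} R. Hartshorne, {\it On the de Rham cohomology of algebraic varieties}, Publ. Math. IH\'ES 45 (1975), 5--99.

\bibitem[LSW]{LSW} G. Lyubeznik, A. K. Singh, U. Walther, {\it Local cohomology modules supported at determinantal ideals}, J. Eur. Math. Soc. 18 (2016), 2545--2578.

\bibitem[MP]{MP} M. Musta\c{t}\u{a}, M. Popa, {\it Hodge filtration on local cohomology, Du Bois complex, and local cohomological dimension}, Forum Math. Pi 10 (2022), e22.

\bibitem[Og]{Og} A. Ogus, {\it Local cohomological dimension of algebraic varieties}, Ann. of Math. 98 (1973), 327--365.

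\bibitem[PS]{PS} C. Peskine, L. Szpiro, {\it Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES 42 (1973), 47--119.

\bibitem[RSW]{RSW} T. Reichelt, M. Saito, U. Walther, {\it Topological calculation of local cohomological dimension}, arXiv:2108.12896.

\bibitem[Se]{Se} J.-P. Serre, {\it Un th\'eor\`eme de dualit\'e}, Comment. Math. Helv. 29 (1955), 9--26.

\bibitem[Va]{Va} M. Varbaro, {\it Cohomological and projective dimensions}, Compos. Math. 149 (2013), 1203--1210.

\bibitem[WZ]{WZ} U. Walther, W. Zhang, {\it Local cohomology -- an invitation}, arXiv:2106.09796.

\end{thebibliography}

\end{document}
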